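\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ze}{\mathbf{0}}
\newcommand{\Ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\PS}[1]{\mathscr{P}_{#1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Exchangeable coalescents without exchangeability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a criterion for the convergence of genealogies to $\Xi$-coalescents that applies to arbitrary Markovian populations. Reproduction need not be exchangeable, reproductive success may be inherited, and the population may be structured or under selection. For $\Lambda$-coalescents with no Kingman component, a condition on only two lineages and the M\"ohle--Sagitov condition on short-time family sizes are together necessary and sufficient for the conditional convergence of the genealogy of every sample. For a general $\Xi$ the same holds provided that $k(\Xi)$ lineages remain spread out, where $k(\Xi)$ is the maximal number of simultaneous mergers, raised to at least four if there is a Kingman component. These numbers cannot be lowered in general; in particular, M\"ohle's three-lineage criterion for Kingman's coalescent fails without exchangeability. As an application we extend the M\"ohle--Sagitov theorem to Cannings reproduction in random neighbourhoods of arbitrary geometry: the genealogy converges to a $\Xi$-coalescent if and only if the pair coalescence time is asymptotically exponential and the rate of large one-generation families converges.
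\end{abstract}

\section{Introduction}

Exchangeable coalescents \cite{Kingman,Pitman,Sagitov99,Schweinsberg} are used to describe the ancestry of populations that are far from exchangeable. The theorem on which this use rests is much narrower. M\"ohle and Sagitov \cite{MS} characterized the limit genealogies of Cannings models \cite{Cannings}, in which all individuals play the same role. Siri-J\'egousse and Wences \cite{SW} observed that symmetry among parents can be dropped as long as reproductive success is not heritable, in the sense that children choose their parents exchangeably. This assumption makes the genealogy a Markov coalescent at every finite population size. It fails as soon as a child inherits anything that affects reproduction, including its location.

Populations with inheritance have been treated class by class. Separation of time scales \cite{Mohle98} handles models with finitely many types, and was extended to island models in \cite{TV}; see \cite{Mohle23,Newman} for recent structured limits. Populations on tori are studied in \cite{Cox,LS,BEV,HS}, and non-neutral particle systems in \cite{BJJK}. The results closest in spirit to ours are those of Oliveira \cite{Oliveira} and of Chen, Choi and Cox \cite{CCC}, who obtain Kingman limits for voter models on general graphs from mixing conditions. In that setting lineages are independent until they meet, and there are no multiple mergers. Neutral populations with arbitrary i.i.d.\ parent maps were formalized, at finite size, by Allen and McAvoy \cite{AM}. To the best of our knowledge no analogue of the M\"ohle--Sagitov theorem was available for that class.

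Here we prove such a theorem for arbitrary Markovian populations. We do not assume exchangeability, neutrality, stationarity, constant size, or independence between lineages. Informally, the criterion consists of two conditions.
\begin{enumerate}
\item {\bf Flat kinship.} The time that \emph{two} distinct lineages still need to coalesce has a law that is asymptotically independent of their positions and of the state of the population.
\item {\bf Family sizes.} Over a short interval of the coalescent time scale, the sizes of the families satisfy the M\"ohle--Sagitov condition for a measure $\Xi$.
\end{enumerate}
Neither condition says anything about the joint position of three or more ancestors. Nevertheless, if $\Xi$ defines a $\Lambda$-coalescent with $\Lambda(\{0\})=0$, they imply that the genealogy of every sample converges to it. This case includes the Bolthausen--Sznitman coalescent and all Beta-coalescents. The convergence holds conditionally on the positions of the ancestors, and for this mode of convergence both conditions are also necessary.

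For other measures $\Xi$ two lineages are in general not enough, and we identify how many are. It suffices that the joint law of $k(\Xi)$ ancestors does not become singular with respect to that of an independent sample. Here $k(\Xi)$ is the maximal number of simultaneous mergers, raised to at least four in the presence of a Kingman component. We give a counterexample with one lineage fewer for each value $2,3,\dots$ of $k(\Xi)$, and one for Kingman's coalescent. In the latter, samples of size at most three have exactly the Wright--Fisher genealogy, and yet the limit is not Kingman's coalescent. In this sense Kingman's coalescent is less robust than the Beta-coalescents.

Two consequences can be stated in terms of the law of a single generation. The first is that, in the criterion of \cite{SW} for $\Lambda$-coalescents, non-heritability can be replaced by the requirement that all pairs of individuals are equally likely to be siblings, provided that reproductive values are small. The second is a spatial M\"ohle--Sagitov theorem. Suppose that Cannings reproduction takes place inside random neighbourhoods with an arbitrary law. Then a $\Xi$-coalescent appears if and only if the pair coalescence time is asymptotically exponential and the rate of large families converges. Under a mild assumption on local reproduction, the first condition holds whenever one lineage relaxes faster than two lineages coalesce. This is the mean-field condition proposed for the voter model by Aldous and Fill \cite{AF}.

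Our proof runs forward in time, through the duality between coalescents and allele frequencies \cite{BLG}, and follows Lindeberg's replacement method \cite{Lindeberg}. On each short time interval we replace the population by an asymmetric Wright--Fisher model in the sense of \cite{SW}, whose weights are the true family sizes. The alleles of all small families can be controlled together by a second moment, that is, by two lineages. We note two limits of scope. We prove convergence of finite-dimensional distributions only, since a multiple merger may be spread over several generations. Also, our worked applications are neutral; we do not verify the criterion for any particular model with selection.

The article has four further sections. In section \ref{sec:main} we state and prove the general criterion. Section \ref{sec:simple} gives more tractable conditions for $\Lambda$-coalescents. Section \ref{sec:spatial} treats spatial Cannings models, and section \ref{sec:counter} contains the counterexamples.

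\section{The genealogy of models with heritability}\label{sec:main}

\subsection{Markovian populations}

We first fix notation. Let $\PS{n}$ be the set of partitions of $[n]=\{1,\dots,n\}$, and let $\ze_n$ be the partition into singletons. Let $\PS{[0,1]}$ be the compact space of mass partitions $\rho=(\rho_1\geq\rho_2\geq\dots\geq 0)$, $\sum_i\rho_i\leq1$, with the product topology. For vectors and discrete measures, $|\cdot|$ is the Euclidean norm. We write $p(\rho)=(p_\sigma(\rho))_{\sigma\in\PS{n}}$ for the law of the paint-box directed by $\rho$. It is continuous in $\rho$ \cite[Proposition 2.9]{Bertoin}.

Let $\Xi$ be a probability measure on $\PS{[0,1]}$. In the $\Xi$-coalescent, $n$ blocks merge according to $\sigma\in\PS{n}\setminus\{\ze_n\}$ at rate
\[
Q_\Xi(\sigma)=\Xi(\{0\})\Ind{\sigma\text{ has }n-1\text{ blocks}}+\int_{\rho\neq0}p_\sigma(\rho)\frac{\Xi(d\rho)}{|\rho|^2}.
\]
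These rates determine $\Xi$ \cite{Schweinsberg}, and any two blocks merge at total rate one. We denote the transition probabilities by $P_t(\sigma,\sigma')$ and put $P_t=P_t(\ze_n,\cdot)$. If $\Xi$ is carried by the sequences $(x,0,0,\dots)$, we call $\Lambda$ the law of $x$ and set $\lambda_b=\int x^{b-2}\Lambda(dx)$.

We count generations backwards in time. A population model is a random sequence $Z_0,f_1,Z_1,f_2,\dots$. The \emph{state} $Z_g$ of generation $g$ takes values in a standard Borel space and determines the number $N_g$ of individuals; it may also record their types, their locations and the environment. The map $f_g:[N_{g-1}]\to[N_g]$ sends each individual to its parent. Put $\Hi_g=\sigma(Z_0,f_1,\dots,f_g,Z_g)$. Our only structural assumption is that
\begin{equation}\label{eq:markov}
(f_{g+1},Z_{g+1},f_{g+2},\dots)\text{ and }\Hi_g\text{ are conditionally independent given }Z_g .
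\end{equation}
This property is symmetric in time. It holds whenever, forwards in time, the children and their parents are drawn according to a law that depends only on the state of the parental generation.

An individual of generation $0$ is sampled from an arbitrary probability measure $\nu_0$, which may depend on $Z_0$. Let $\nu_g$ be the conditional law, given $Z_g$, of its ancestor in generation $g$. We call the model \emph{static} if the states are trivial, the $f_g$ are i.i.d.\ copies of a random map $f$ of $[N]$, and $\nu_0=\pi$ is stationary for the motion of one lineage. Then $\nu_g=\pi$ is the vector of reproductive values, and we are in the setting of \cite{AM}. The non-heritability condition of \cite{SW} is the exchangeability of $(f(1),\dots,f(N))$.

We consider a sequence of models indexed by $N$ and a time scale $a_N\to\infty$, and we usually omit $N$ from the notation. \emph{Time} $s\geq0$ means generation $\lfloor sa_N\rfloor$, and we write $Z_s$, $\Hi_s$, $\nu_s$ accordingly. For $r\leq s$, let $\Phi_{r,s}$ send each individual of time $r$ to its ancestor at time $s$. A \emph{sample} $X=(X_1,\dots,X_n)$ at time $r$ is, conditionally on everything else, i.i.d.\ with law $\nu_r$. Its ancestors $X^{r,s}=(\Phi_{r,s}(X_i))_{i\leq n}$ define a partition $\Pi_{r,s}\in\PS{n}$.

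The image of $\nu_r$ under $\Phi_{r,s}$ is written
\[
\mu_{r,s}=\sum_i\eta^{r,s}_i\delta_{z_i},\qquad \eta^{r,s}_1\geq\eta^{r,s}_2\geq\cdots,
\]
with distinct $z_i$. We call $\eta^{r,s}$ the \emph{family sizes}. Given $\Hi_s$, the partition $\Pi_{r,s}$ has law $p(\eta^{r,s})$. By \eqref{eq:markov},
\begin{equation}\label{eq:mean}
\E[\mu_{r,s}\mid Z_s]=\nu_s .
\end{equation}

\subsection{The convergence criterion}

We say that the genealogy \emph{converges conditionally} to the $\Xi$-coalescent if, for all $n$, $\sigma\in\PS{n}$ and $0\leq r\leq s\leq t$, we have $\P(\Pi_{r,r}=\ze_n)\to1$ and
\begin{equation}\label{eq:cond}
\E\big|\P(\Pi_{r,t}=\sigma\mid\Hi_s,X)-P_{t-s}(\Pi_{r,s},\sigma)\big|\longrightarrow0 .
\end{equation}
By successive conditioning, this implies that the finite-dimensional distributions of $(\Pi_{0,t})_{t\geq0}$ converge to those of the $\Xi$-coalescent. It says in addition that the positions of the ancestors do not help to predict the rest of the genealogy.

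A function $K(x,y)$ of $Z_s$ and of two individuals of time $s$ is called \emph{flat} if there are constants $\kappa_N\in[0,1]$ such that, for every $r\leq s$,
\[
\E\Big[\big|K(X_1^{r,s},X_2^{r,s})-\kappa_N\big|;\,X_1^{r,s}\neq X_2^{r,s}\Big]\longrightarrow0 .
\]
For a $j$-tuple $x$ of distinct individuals of time $s$, put
\[
\varrho_j(x)=\frac{\P(X^{r,s}=x\mid Z_s)}{\nu_s(x_1)\cdots\nu_s(x_j)},
\]
with $0/0=0$, and put $\varrho_j=0$ on all other tuples. Our conditions are the following.
\begin{itemize}
\item[(F)] For all $s<t$, the kinship matrix $K_{s,t}(x,y)=\P(\Phi_{s,t}(x)=\Phi_{s,t}(y)\mid Z_s)$ is flat.
\item[(M)] For all $n$ and $\sigma\in\PS{n}\setminus\{\ze_n\}$, as $h\downarrow0$,
\[
\sup_{r\geq0}\limsup_{N\to\infty}\E\big|\E[p_\sigma(\eta^{r,r+h})\mid Z_r]-hQ_\Xi(\sigma)\big|=o(h).
\]
\item[(S$_k$)] For all $r\leq s$ and all integers $j\leq k$, the variables $\varrho_j(X^{r,s})$ are tight as $N\to\infty$.
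\end{itemize}
By \eqref{eq:mean}, condition (S$_1$) always holds. Let $m(\Xi)\leq\infty$ be the essential supremum, under $\Xi$, of the number of non-zero entries of $\rho$, and set
\[
k(\Xi)=\begin{cases}m(\Xi)&\text{if }\Xi(\{0\})=0,\\ \max\{m(\Xi),4\}&\text{if }\Xi(\{0\})>0.\end{cases}
\]

\begin{theorem}\label{th:main}
Consider any sequence of population models satisfying \eqref{eq:markov}.

\noindent i) Let $\Lambda$ be a probability measure on $(0,1]$. The genealogy converges conditionally to the $\Lambda$-coalescent if and only if \emph{(F)} and \emph{(M)} hold.

\noindent ii) Let $\Xi$ be any probability measure on $\PS{[0,1]}$, and assume \emph{(S$_{k(\Xi)}$)}. The genealogy converges conditionally to the $\Xi$-coalescent if and only if \emph{(F)} and \emph{(M)} hold.
\end{theorem}

Part i) is the case $k(\Xi)=1$ of part ii).

\begin{remark}
Condition \emph{(F)} cannot be necessary for unconditional convergence in this generality, because one may enlarge $Z_s$ so that it reveals the whole earlier genealogy. It is necessary for unconditional convergence in the spatial models of Theorem \ref{th:spatial} ii).
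\end{remark}

\subsection{Comparison with an asymmetric Wright--Fisher model}\label{sec:comparison}

In this subsection we assume (F), (M) and (S$_{k(\Xi)}$). We write $x_N\lesssim y$ for $\limsup_Nx_N\leq y$. Condition (M) with $n=2$ gives
\begin{equation}\label{eq:pair}
\E|\eta^{r,r+h}|^2\lesssim h+o(h).
\end{equation}
Since $|\nu_r|\leq|\eta^{r,r+h}|$ for every $h$, it follows that $\E|\nu_r|^2\to0$.

A \emph{colouring} of time $s$ is a random map $\chi$ from the individuals of time $s$ to a fixed finite set $[d]$, conditionally independent of $\Hi_s$ given $Z_s$. We call it flat if
\[
K^\chi(x,y)=\P(\chi(x)=\chi(y)\mid Z_s)
\]
is flat. A flat colouring $\chi$ of time $t$ induces a flat colouring $\chi\circ\Phi_{s,t}$ of each time $s\leq t$. Indeed, write $x',y'$ for the ancestors of $x,y$ at time $t$. The new kernel is $K_{s,t}(x,y)+\E[K^\chi(x',y');\,x'\neq y'\mid Z_s]$. If $\kappa$ and $\kappa'$ are the constants of $K_{s,t}$ and $K^\chi$, it differs from $\kappa+(1-\kappa)\kappa'$ by at most
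\[
|K_{s,t}(x,y)-\kappa|+\E\big[|K^\chi(x',y')-\kappa'|;\,x'\neq y'\mid Z_s\big].
\]

Let $e_1,\dots,e_d$ be the standard basis of $\mathbb R^d$. For a signed measure $v$ put $v(\chi)=\sum_xv(x)e_{\chi(x)}$. If $v$ has total mass zero and is conditionally independent of $\chi$ given $Z_s$, then for any constant $\kappa$,
\begin{equation}\label{eq:basic}
\E|v(\chi)|^2=\E\sum_{x,y}v(x)v(y)\big(K^\chi(x,y)-\kappa\big).
\end{equation}

Now fix $r$, $s=r+h$, and a flat colouring $\chi$ of time $s$ with constants $\kappa=\kappa_N$. Abbreviate $\nu=\nu_s$, $\mu=\mu_{r,s}$ and $\eta=\eta^{r,s}$. By flatness, and because $\E|\nu|^2\to0$, both
\[
\delta_0=\E\sum_{x,y}\nu(x)\nu(y)|K^\chi(x,y)-\kappa|\quad\text{and}\quad
\delta_1=\E\sum_{x\neq y}\mu(x)\mu(y)|K^\chi(x,y)-\kappa|
\]
tend to zero. The colour frequencies at times $s$ and $r$ are
\[
M=\nu(\chi)\qquad\text{and}\qquad M'=\mu(\chi)=\sum_i\eta_i\xi_i,\quad\text{where }\xi_i=e_{\chi(z_i)} .
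\]
Given $\Hi_s$ and $\chi$, let $\xi_1^*,\xi_2^*,\dots$ be i.i.d.\ and equal to $e_a$ with probability $M_a$. Then $M^*=\sum_i\eta_i\xi_i^*$ is the weighted frequency in an asymmetric Wright--Fisher step with weights $\eta$ and independently coloured parents. For a set $I$ of indices put
\[
R_I=\sum_{i\in I}\eta_i(\xi_i-M),\qquad R^*_I=\sum_{i\in I}\eta_i(\xi^*_i-M).
\]

\begin{lemma}\label{le:moments}
i) If $I$ is $\Hi_s$-measurable, then $\E|R_I|^2$ and $\E|R_I^*|^2$ are at most $\E\sum_{i\in I}\eta_i^2+3\delta_0+\delta_1$.

\noindent ii) Let $j\leq k(\Xi)$, and let $\Theta$ be a bounded measurable function. Let $w(i_1,\dots,i_j)$ be $\Hi_s$-measurable weights, indexed by distinct indices, with $|w|\leq\eta_{i_1}\cdots\eta_{i_j}$. Then
\[
\E\sum_{i_1,\dots,i_j}w(i_1,\dots,i_j)\big[\Theta(\xi_{i_1},\dots,\xi_{i_j},M)-\Theta(\xi^*_{i_1},\dots,\xi^*_{i_j},M)\big]\longrightarrow0 .
\]
\end{lemma}

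\begin{proof}
For i), apply \eqref{eq:basic} to $v=\sum_{i\in I}\eta_i(\delta_{z_i}-\nu)$. The terms $\delta_{z_i}\otimes\delta_{z_i}$ contribute at most $\E\sum_I\eta_i^2$. The terms $\delta_{z_i}\otimes\delta_{z_l}$ with $i\neq l$ contribute at most $\delta_1$. By \eqref{eq:mean}, the terms involving $\nu$ contribute at most $3\delta_0$. The bound for $R_I^*$ follows from conditional independence.

For ii), regard $w$ as a function of $x=(z_{i_1},\dots,z_{i_j})$, extended by zero. After averaging over the $\xi_i^*$, the bracket becomes
\[
\sum_{a\in[d]^j}\Theta(e_{a_1},\dots,e_{a_j},M)\Big(\prod_{l}\Ind{\chi(x_l)=a_l}-\prod_lM_{a_l}\Big).
\]
Changing one factor at a time, we reduce to expressions of the form
\[
\E\sum_xw(x)\big(\Ind{\chi(x_l)=a_l}-M_{a_l}\big)B(x),
\]
where $B(x)$ is a bounded function of $Z_s$, $\chi$ and the coordinates of $x$ other than $x_l$. By conditional independence we may replace $w$ by $\E[w\mid Z_s]=u\,\nu^{\otimes j}$, where $|u|\leq\varrho_j$.

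The tuples with $\varrho_j>L$ contribute $O(\P(\varrho_j(X^{r,s})>L))$. For the remaining tuples put $u_L=u\Ind{\varrho_j\leq L}$ and fix all coordinates except $x_l$. The sum over $x_l$ against $\nu$ is then $B$ times a coordinate of $v(\chi)$, where $v=u_L\nu-\nu(u_L)\nu$. This measure has mass zero and is dominated by $2L\nu$. By \eqref{eq:basic} and the Cauchy--Schwarz inequality, these tuples contribute $O(L\sqrt{\delta_0})$. Let $N\to\infty$ and then $L\to\infty$.
\end{proof}

The next lemma is the main step, and it shows where the number $k(\Xi)$ comes from.

\begin{lemma}\label{le:replace}
Let $\psi$ be a polynomial on $\mathbb R^d$. Then
\[
\limsup_{N\to\infty}\E\big|\E[\psi(M')-\psi(M^*)\mid\Hi_s]\big|=o(h),
\]
uniformly in $r$ and in the flat colouring $\chi$.
\end{lemma}

\begin{proof}
Let $D=\psi(M')-\psi(M^*)$. We must bound $\E[VD]$ for $\Hi_s$-measurable $V$ with $|V|\leq1$. Fix $\eps\in(0,1/2)$. The constants $C$ below do not depend on $\eps$ or $h$, while the terms $o(h)$ may depend on $\eps$. Let $A=\{\eta_1>\eps\}$. By \eqref{eq:pair}, $\P(A)\lesssim\eps^{-2}h+o(h)$.

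\emph{Large families.} On $A$, let $I=\{i:\eta_i>\eps^6\}$, and let $k=\min\{k(\Xi),\lfloor\eps^{-6}\rfloor\}$. We claim that $\P(\#I>k)\lesssim o(h)$. If $k=\lfloor\eps^{-6}\rfloor$, the event is empty. Otherwise $k\geq\max\{1,m(\Xi)\}$, so a partition $\sigma$ of $[2k+2]$ into pairs has $Q_\Xi(\sigma)=0$. Since $p_\sigma(\eta)\geq\eps^{12(k+1)}$ when $\#I>k$, the claim follows from (M).

As $\sum_{i\notin I}\eta_i^2\leq\eps^6$, Lemma \ref{le:moments} i) and the Cauchy--Schwarz inequality give
\[
\E[|R_{I^c}|+|R^*_{I^c}|;A]\leq2\eps^3\P(A)+o(1)\lesssim2\eps h+o(h).
\]
Up to an error $C\eps h+o(h)$, we may therefore restrict to $\#I\leq k$ and replace $D$ on $A$ by $\psi(M+R_I)-\psi(M+R_I^*)$. If $\#I=j$, then $\psi(M+R_I)$ is a finite sum of monomials in $\eta_1,\dots,\eta_j$ times bounded functions of $(\xi_1,\dots,\xi_j,M)$. Moreover $1\leq\eps^{-6j}\eta_1\cdots\eta_j$, so Lemma \ref{le:moments} ii) applies to each term. Hence
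\[
|\E[VD;A]|\lesssim C\eps h+o(h).
\]

\emph{Small families, $\Xi(\{0\})=0$.} Put $R=M'-M$ and $R^*=M^*-M$, and expand $\psi$ to first order at $M$. The difference of the linear terms vanishes in the limit, by Lemma \ref{le:moments} ii) with $j=1$. By Lemma \ref{le:moments} i), the remainders contribute at most $C\E[|\eta|^2;A^c]+o(1)$.

Let $q=\lfloor1/\eps\rfloor$. On $A^c$ we have $|\eta|^2\leq4\sum_i\eta_i^2(1-\eta_i)^q$. The last sum is the probability that $\{1,2\}$ is a block of the paint-box on $[q+2]$. So (M) yields
\[
|\E[VD;A^c]|\lesssim Ch\int\frac{\sum_i\rho_i^2(1-\rho_i)^q}{|\rho|^2}\,\Xi(d\rho)+o(h).
\]
The integral tends to zero with $\eps$, by dominated convergence.

\emph{Small families, $\Xi(\{0\})>0$.} Now $k(\Xi)\geq4$. After grouping equal indices, a polynomial in $R$ of degree at most four, with coefficients depending on $M$, is a finite sum of expressions covered by Lemma \ref{le:moments} ii). We apply this to the Taylor polynomial of $\psi$ of degree three, and also to $|R|^4$, which bounds the remainder. This gives
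\[
|\E[VD;A^c]|\leq C\E[|R^*|^4;A^c]+o(1)\leq C\E[|\eta|^4;A^c]+o(1)\lesssim C\eps h+o(h).
\]
The second inequality holds because $R^*$ is a sum of conditionally independent centred vectors. The third holds because $|\eta|^2\leq\eta_1\leq\eps$ on $A^c$.

In both cases, divide by $h$, let $h\downarrow0$, and then let $\eps\downarrow0$.
\end{proof}

For a law $P$ on $\PS{n}$ and an exchangeable law $c$ on $[d]^n$, define a law $P*c$ on $[d]^n$ as follows: draw a partition from $P$, and give its $l$-th block the $l$-th colour of an independent vector with law $c$. The operation is a contraction in each argument for the $\ell^1$ norm $\|\cdot\|$. The Markov property and the consistency of the $\Xi$-coalescent give $P_h*(P_u*c)=P_{h+u}*c$.

\begin{proposition}\label{prop:transport}
Let $\chi$ be a flat colouring of time $t$. For $s\leq t$, let $C_s$ be the conditional law, given $Z_s$, of the colours inherited by a sample of size $n$ at time $s$. If $C_t$ converges in probability to a deterministic law $c$, then $C_r\to P_{t-r}*c$ in probability for every $r\leq t$.
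\end{proposition}

\begin{proof}
Put $c_s=P_{t-s}*c$ and $d_s=\limsup_N\E\|C_s-c_s\|$. Use the notation above for the interval $[s-h,s]$ and the colouring $\chi\circ\Phi_{s,t}$. For $a\in[d]^n$ let $\psi_a(M)=\prod_iM_{a_i}$. Then
\[
C_{s-h}(a)=\E[\psi_a(M')\mid Z_{s-h}],\qquad \E[\psi_a(M^*)\mid\Hi_s]=(p(\eta)*C_s)(a).
\]
Lemma \ref{le:replace} therefore gives
\[
\E\big\|C_{s-h}-\E[p(\eta)*C_s\mid Z_{s-h}]\big\|\lesssim o(h).
\]
Replacing $C_s$ by $c_s$ costs at most $d_s$. Replacing $\E[p(\eta)\mid Z_{s-h}]$ by $P_h$ then costs $o(h)$, by (M). Thus $d_{s-h}\leq d_s+o(h)$, uniformly in $s$. Since $d_t=0$, dividing $[r,t]$ into intervals of length $h\downarrow0$ gives $d_r=0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{sec:proof}

Assume conditional convergence. Then \eqref{eq:cond} with $n=2$ gives (F). Taking $s=r$ and averaging over the sample shows that $\E[p_\sigma(\eta^{r,r+h})\mid Z_r]\to P_h(\ze_n,\sigma)$ in $L^1$, which gives (M).

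Conversely, assume (F), (M) and (S$_{k(\Xi)}$), and fix $r\leq s\leq t$. We have $\P(\Pi_{r,r}=\ze_n)\to1$ because $\E|\nu_r|^2\to0$. We prove \eqref{eq:cond} in $L^2$, using two copies of the remote past.

Colour the individuals of time $t$ independently and uniformly in $[d]$. This colouring is flat, and its sample law tends to the uniform law $u$ on $[d]^n$. Let $\chi^1$ be the colouring that it induces at time $s$. Let $\chi^2$ be built in the same way from a second copy of the generations beyond time $s$, conditionally independent of everything else given $Z_s$. Let $\chi^0$ be an independent uniform colouring of time $s$. By Proposition \ref{prop:transport}, the conditional sample laws of $\chi^0,\chi^1,\chi^2$ tend to $u$, $P_{t-s}*u$ and $P_{t-s}*u$.

The colouring $\chi=(\chi^0,\chi^1,\chi^2)$ is flat, because $K^\chi=d^{-1}(K^{\chi^1})^2$ off the diagonal. If $A$ is a set of individuals determined by two of its coordinates, apply \eqref{eq:basic} to the third coordinate with $v=\mathbf 1_A\nu_s-\nu_s(A)\nu_s$. This shows that the frequencies of $\chi$ are, up to $o(1)$ in $L^2$, the products of the frequencies of its coordinates. The coordinates are conditionally independent given $Z_s$, so the conditional sample law of $\chi$ tends to the product $c$ of the three limits above. By Proposition \ref{prop:transport} again, the colours of a sample at time $r$ converge in law to $P_{s-r}*c$.

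Let $\Pi^1=\Pi_{r,t}$, and let $\Pi^2$ be the same partition for the second copy. Outside an event of probability $3\binom n2/d$, the three colour coordinates of the sample induce the partitions $\Pi_{r,s}$, $\Pi^1$ and $\Pi^2$. The same bound applies to the limit law. Letting $d\to\infty$, we see that $(\Pi_{r,s},\Pi^1,\Pi^2)$ converges in law to a $\Xi$-coalescent at time $s-r$, together with two conditionally independent continuations of duration $t-s$. With $Y=P_{t-s}(\Pi_{r,s},\sigma)$, we conclude that
\[
\E\Big[\big(\P(\Pi_{r,t}=\sigma\mid\Hi_s,X)-Y\big)^2\Big]=\E\big[(\Ind{\Pi^1=\sigma}-Y)(\Ind{\Pi^2=\sigma}-Y)\big]\longrightarrow0 .
\]
This proves the theorem.\qed

\section{Criteria for $\Lambda$-coalescents}\label{sec:simple}

In this section we give three more tractable sets of conditions. The first applies to all Markovian populations. It says that (F) holds when two lineages mix quickly, even if close relatives have a sizeable chance of coalescing at once.

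\begin{proposition}\label{prop:mixing}
Assume \emph{(M)}, and let $\ell=\ell_N=o(a_N)$. For a state $z$ and distinct individuals $x,y$ of generation $g$, consider the triple formed by the state and their two ancestors in generation $g+\ell$. Restrict its law to the event that the ancestors are distinct, and let $q_g(z,x,y)$ be the probability of this event. Suppose that there are probability laws $\zeta_g$ such that the restricted law is within $o(1)$ of $q_g(z,x,y)\zeta_{g+\ell}$ in total variation, uniformly in $g,z,x,y$. Then \emph{(F)} holds.
\end{proposition}

\begin{proof}
Let $s<t$ and $g=\lfloor sa_N\rfloor$. Let $\kappa_N$ be the probability that a pair started from $\zeta_{g+\ell}$ coalesces by time $t$. Then $1-K_{s,t}=q_g(1-\kappa_N)+o(1)$ off the diagonal. It remains to show that a pair sampled at time $r\leq s$ coalesces in the $\ell$ generations after $g$ with probability $o(1)$.

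For $r=s$ this follows from \eqref{eq:pair}. For $r<s$ the probability equals $\P(X_1^{r,s}\neq X_2^{r,s})\,\zeta_g(1-q_g)+o(1)$. Take $r=s-h$ and apply \eqref{eq:pair} on $[s-h,s+h]$. Letting $h\downarrow0$ shows that $\zeta_g(1-q_g)\to0$, which settles all $r<s$.
\end{proof}

From now on we consider static models. Let $T_{xy}$ be the coalescence time, in generations, of individuals $x$ and $y$, and let $T$ be that of two independent individuals with law $\pi$. We use the elementary bound
\begin{equation}\label{eq:onefamily}
|p_\sigma(\eta)-p_\sigma(\eta_1,0,0,\dots)|\leq\binom n2\sum_{i\geq2}\eta_i^2 .
\end{equation}
In the next criterion, (F) is reduced to a single number and (M) to a single family.

\begin{corollary}\label{cor:scalar}
Suppose that $a_N=\max_{x,y}\E T_{xy}$ is finite and tends to infinity. If $\E T^2\sim2a_N^2$, then \emph{(F)} holds. Suppose in addition that, for a probability measure $\Lambda$ on $(0,1]$ and all integers $b\geq2$,
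\[
\limsup_{N\to\infty}\big|\E[(\eta_1^{r,r+h})^b]-h\lambda_b\big|=o(h)\quad\text{uniformly in }r.
\]
Then the genealogy converges conditionally to the $\Lambda$-coalescent.
\end{corollary}

\begin{proof}
Let $T'$ be the coalescence time of a pair with an arbitrary initial law. The Markov property gives $\E(T'-g)^+\leq a_N\P(T'>g)$, and shows that $T'/a_N$ has uniformly exponential tails. For any limit point $\tau$ of $T'/a_N$, the function $G(t)=\E(\tau-t)^+$ thus satisfies $G(0)\leq1$ and $G\leq-G'$ almost everywhere. Hence $G(t)\leq e^{-t}$ and $\E\tau^2=2\int_0^\infty G\leq2$, with equality only if $\tau$ is standard exponential.

It follows that $T/a_N$ tends to a standard exponential variable, and that $v(x,y)=\E T_{xy}^2/a_N^2$ is at most $2+o(1)$ uniformly. The event $\{X_1^{r,s}\neq X_2^{r,s}\}$ has probability tending to $e^{-(s-r)}$. By the Markov property, the expectation of $v(X^{r,s})$ on this event tends to $2e^{-(s-r)}$. So $v(X^{r,s})\to2$ in probability on this event. The equality case above now gives (F), with $\kappa_N=1-e^{-(t-s)}$.

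Finally, $\E|\eta^{r,r+h}|^2\to1-e^{-h}$ and $\lambda_2=1$, so $\E\sum_{i\geq2}(\eta_i^{r,r+h})^2\lesssim o(h)$. By \eqref{eq:onefamily}, (M) holds, and Theorem \ref{th:main} i) applies.
\end{proof}

Our third criterion involves only one generation. It should be compared with Proposition 3.1 of \cite{SW}, in which children choose their parents exchangeably. The first hypothesis below says that $f$ is a universal hash function, in the spirit of \cite{CW}.

\begin{theorem}\label{th:siblings}
Consider static models in which $\P(f(x)=f(y))=c_N$ for all $x\neq y$, with $c_N\to0$ and $\max_x\pi(x)=o(c_N)$. Let $\eta_1=\max_y\pi(f^{-1}(y))$, and let $\Lambda$ be a probability measure on $[0,1]$. If $\E\eta_1^b/c_N\to\lambda_b$ for all integers $b\geq2$, then the genealogy converges conditionally to the $\Lambda$-coalescent on the time scale $a_N=1/c_N$.
\end{theorem}

\begin{proof}
We repeat the argument of section \ref{sec:comparison} with intervals of one generation. Any two distinct individuals coalesce within $g$ generations with probability $1-(1-c_N)^g$. So all the colourings used in section \ref{sec:proof}, and those that they induce, have a kernel that is constant off the diagonal. For such colourings $\delta_1=0$ and $\delta_0\leq|\pi|^2=o(c_N)$, and \eqref{eq:basic} gives $\E|v(\chi)|^2\leq\E|v|^2$.

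Since $\E|\eta|^2=c_N+o(c_N)$, we have $\E\sum_{i\geq2}\eta_i^2=o(c_N)$. By \eqref{eq:onefamily}, $\|\E p(\eta)-P_{c_N}\|=o(c_N)$. By Lemma \ref{le:moments} i), $R=R_{\{2,3,\dots\}}$ satisfies $\E|R|^2=o(c_N)$. For a polynomial $\psi$ of degree $n$, Taylor's formula gives bounded functions $\Theta_b$ such that
\[
\psi(M')=\psi(M)+\nabla\psi(M)\cdot(M'-M)+\sum_{b=2}^n\eta_1^b\,\Theta_b(\xi_1,M)+O(\eta_1|R|+|R|^2).
\]
The linear term has mean zero by \eqref{eq:mean}, and the error term has mean $o(c_N)$. The same statements hold for $M^*$.

For $b\geq2$, the difference between the expectations of the two terms of order $b$ is $\E\sum_a\Theta_b(e_a,M)\,v(\chi)_a$, where
\[
v=w-\E[\eta_1^b]\,\pi,\qquad w=\E[\eta_1^b\delta_{z_1}].
\]
By \eqref{eq:mean} we have $w\leq\pi$, and $w$ has mass $O(c_N)$. Hence $|w|^2=O(c_N\max\pi)=o(c_N^2)$, and $|v|=o(c_N)$. Therefore $\E\psi(M')-\E\psi(M^*)=o(c_N)$, uniformly in the colouring.

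Adding these errors over $O(1/c_N)$ generations proves Proposition \ref{prop:transport} for colourings with constant off-diagonal kernel. The argument of section \ref{sec:proof} then applies unchanged.
\end{proof}

\section{Spatially structured Cannings models}\label{sec:spatial}

\subsection{A spatial M\"ohle--Sagitov theorem}

In this section reproduction is exchangeable only locally. Let $(\A,f^\circ,\omega)$ be a random triple with an arbitrary law, in which
\begin{itemize}
\item $\A$ is a partition of $[N]$ into \emph{neighbourhoods};
\item $f^\circ$ is a map of $[N]$ sending each neighbourhood into itself;
\item $\omega$ is a permutation of $[N]$, which we call the \emph{current}.
\end{itemize}
Given the triple, let $\alpha$ and $\beta$ be independent and uniform among the permutations that preserve every neighbourhood. The \emph{local Cannings model} is the static model with parent map $f=\omega\circ\alpha\circ f^\circ\circ\beta$ and uniform $\pi$. It has \emph{no current} if $\omega$ is the identity. Throughout this section, $\eta$ denotes the ranked sequence of the one-generation family sizes $\#f^{-1}(y)/N$.

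Cannings models correspond to $\A=\{[N]\}$. If the only non-trivial neighbourhood is a random edge with a single parent, we get the voter model with any symmetric kernel. The class also contains stepping stone models whose demes reproduce and exchange individuals, and lattice analogues of the model of \cite{BEV}, in which the neighbourhood is the set of individuals affected by an event.

We consider the following conditions.
\begin{itemize}
\item[(A)] For every $t>0$, $N^{-2}\sum_{x,y}|\P(T_{xy}>ta_N)-e^{-t}|\to0$.
\item[(A$'$)] $T/a_N$ converges in law to a standard exponential variable.
\item[(B)] $a_N\E F(\eta)\to\int_{\rho\neq0}F(\rho)|\rho|^{-2}\,\Xi(d\rho)$ for every continuous $F$ on $\PS{[0,1]}$ that vanishes near $0$.
\end{itemize}

\begin{theorem}\label{th:spatial}
Consider a sequence of local Cannings models, a time scale $a_N\to\infty$, and a probability measure $\Xi$ on $\PS{[0,1]}$.

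\noindent i) The genealogy converges conditionally to the $\Xi$-coalescent if and only if \emph{(A)} and \emph{(B)} hold.

\noindent ii) Suppose that there is no current. The finite-dimensional distributions of $(\Pi_{0,t})_{t\geq0}$ converge, for every sample size, to those of the $\Xi$-coalescent if and only if \emph{(A$'$)} and \emph{(B)} hold. Under \emph{(A$'$)} alone, every subsequence has a further subsequence along which the genealogy converges conditionally to some exchangeable coalescent.
\end{theorem}

For $\A=\{[N]\}$, part ii) recovers the continuous-time case of the M\"ohle--Sagitov theorem, in a form close to that of \cite{Sagitov03}. In general, the geometry enters only through the pair coalescence time.

The proof uses the following property of these models. Given the triple, and for tuples $x,y$ of $k$ distinct individuals, the probability that $\alpha\circ f^\circ\circ\beta$ maps $x$ to $y$ vanishes unless $x_i$ and $y_i$ share a neighbourhood for every $i$. In that case it depends only on these neighbourhoods. It is thus symmetric in $x$ and $y$, and its column sums are at most one. Composing with $\omega$ preserves the last bound. Consequently, even conditionally on the triples of all generations,
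\begin{equation}\label{eq:conservative}
\text{the law of }X^{r,s}\text{, restricted to distinct tuples, is at most }\pi^{\otimes k}.
\end{equation}
In particular (S$_\infty$) holds, and (A) implies (F). The next lemma shows that multiple mergers cannot be built up from small families.

\begin{lemma}\label{le:big}
Assume \emph{(A$'$)} and let $\eps\in(0,1)$. Then $\limsup_Na_N\E[|\eta|^2;\eta_1>\eps]\leq1$. Moreover, if $\sigma\in\PS{n}$ has at most $n-2$ blocks, then uniformly in $r$,
\[
\limsup_{N\to\infty}\big|\P(\Pi_{r,r+h}=\sigma)-ha_N\E[p_\sigma(\eta);\eta_1>\eps]\big|\leq Ch\sqrt\eps+o(h),
\]
where $C$ is an absolute constant and $o(h)$ may depend on $\eps$ and $n$.
\end{lemma}

\begin{proof}
Number the generations of the interval $0,\dots,G$, where $G=ha_N+O(1)$. Call a generation \emph{big} if $\eta_1>\eps$, and let $b$ be the probability of this event, which depends only on the triple. By \eqref{eq:conservative}, a sampled pair is still distinct after the first big generation with probability at most $1-\E[|\eta|^2\mid\text{big}]$, whenever that generation occurs. Thus
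\[
\P(T\leq G)\geq\big(1-(1-b)^G\big)\,\E[|\eta|^2\mid\text{big}].
\]
The left side tends to $1-e^{-h}$, and the last factor is at least $\eps^2$. Taking $h$ small shows that $a_Nb$ is bounded. Letting $N\to\infty$ and then $h\downarrow0$ gives the first assertion.

Let $\P^\circ$ be the law conditioned on having no big generation, and put $\theta=\P^\circ(T\leq G)$. For small $h$ we have $\theta\leq(1-b)^{-G}\P(T\leq G)\lesssim2h$. We split according to the number of big generations. The probability of two or more is $O(h^2)$.

\emph{One big generation.} This event has probability $ha_Nb+O(h^2)+o(1)$. Condition on the index of the big generation. Just before it, the $n$ ancestors are distinct with probability at least $1-\binom n2\theta$. By \eqref{eq:conservative}, their law is then within $O(\theta)$ of $\pi^{\otimes n}$ in total variation. Again by \eqref{eq:conservative}, each pair coalesces in a later generation of the interval with probability at most $\theta$. The conditional probability of $\{\Pi_{r,r+h}=\sigma\}$ is therefore $\E[p_\sigma(\eta)\mid\text{big}]+O(\theta)$. This gives the main term, with an error $O(h^2)+o(1)$.

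\emph{No big generation.} Give each individual of generation $G$ its own colour, and let $W_l\in\mathbb R^N$ be the vector of colour frequencies in generation $G-l$. Under $\P^\circ$ this is a martingale for the forward filtration $(\mathcal F_l)$. Let $\Delta_l$ be its increments. Since $|W_l|^2$ is the probability that two uniform individuals share a colour, \eqref{eq:conservative} gives
\begin{equation}\label{eq:tail}
\E^\circ\Big[\sum_{i>l}|\Delta_i|^2\,\Big|\,\mathcal F_l\Big]=\E^\circ\big[|W_G|^2\mid\mathcal F_l\big]-|W_l|^2\leq\theta .
\end{equation}
We use Burkholder's inequality \cite{Burkholder}: martingale differences $d_i$ in a Hilbert space satisfy $\E|\sum d_i|^4\leq C\E(\sum|d_i|^2)^2$ with an absolute constant $C$.

First apply it within one generation. Given the triple and the colours $\chi$ of the parents, the new frequency vector is $\sum_yw_ye_{\chi(\omega(\alpha(y)))}$, where $w_y=\#(f^\circ)^{-1}(y)/N$. Its mean is the old frequency vector. Reveal the values $\alpha(y)$ in order of decreasing $w_y$. The resulting martingale differences are
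\[
(w_y-\bar w)\big(e_{\chi(\omega(\alpha(y)))}-\bar e\big).
\]
Here $\bar e$ is the conditional mean of the colour being revealed, and $\bar w\in[0,w_y]$ is the mean weight of the other unrevealed sites in the neighbourhood of $y$. The difference is zero if there are no such sites. The squared norms of these differences add up to at most $2|\eta|^2\leq2\eps$. Hence $\E^\circ|\Delta_l|^4\leq C\eps\,\E^\circ|\Delta_l|^2$.

A second application of Burkholder's inequality, together with \eqref{eq:tail}, gives
\[
\E^\circ|W_G-W_0|^4\leq C\sum_l\E^\circ\Big[|\Delta_l|^4+2|\Delta_l|^2\sum_{i>l}|\Delta_i|^2\Big]\leq C(\eps+\theta)\theta .
\]
Note that $|W_0|^2=1/N$ and $\E^\circ|W_G|^2=\theta$. The partition $\sigma$ has either a block of size at least three or two blocks of size two. Its probability given $W_G$ is therefore at most $|W_G|^3$. By the Cauchy--Schwarz inequality,
\[
\P^\circ(\Pi_{r,r+h}=\sigma)\lesssim Ch\sqrt{\eps+h},
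\]
which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:spatial}]
Assume (A) and (B). Then (A$'$), (F) and (S$_\infty$) hold. For all but countably many $\eps$, condition (B) gives
\[
a_N\E[p_\sigma(\eta);\eta_1>\eps]\longrightarrow\int_{\rho_1>\eps}p_\sigma(\rho)\frac{\Xi(d\rho)}{|\rho|^2}.
\]
Letting $h\downarrow0$ and then $\eps\downarrow0$ in Lemma \ref{le:big} proves (M) for partitions with at most $n-2$ blocks. The probabilities of all partitions that join two given indices add up to $1-e^{-h}+o(1)$, and their rates add up to one. Exactly one of these partitions has $n-1$ blocks, so (M) holds for it by subtraction. Theorem \ref{th:main} now gives conditional convergence.

Assume only (A). By the first assertion of Lemma \ref{le:big}, the measures $a_N|\rho|^2\P(\eta\in d\rho)$ on $\PS{[0,1]}\setminus\{0\}$ are vaguely relatively compact, and each limit point has mass at most one. Adding an atom at $0$ turns a limit point into a probability measure $\Xi'$ for which (B) holds along a subsequence. The genealogy converges conditionally to the $\Xi'$-coalescent along that subsequence. If its finite-dimensional distributions converge to those of the $\Xi$-coalescent, then every such $\Xi'$ equals $\Xi$, and (B) holds. Since conditional convergence implies (A), this proves i).

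For ii) it remains to show that (A$'$) implies (A) when there is no current. Let $S$ be the transition matrix of two distinct lineages, killed when they merge. We have seen that it is symmetric. The function $u_g(x,y)=\P(T_{xy}>g)$ equals $S^g\mathbf 1$ off the diagonal and vanishes on it. Under $\pi\otimes\pi$ it therefore has mean $\P(T>g)$ and second moment $\P(T>2g)$. For $g=\lfloor ta_N\rfloor$ these tend to $e^{-t}$ and $e^{-2t}$, which gives (A).
\end{proof}

\subsection{A condition on one lineage}

When there is no current, a single lineage has the symmetric transition matrix $\E[\mathsf P_\A]$, where $\mathsf P_\A$ averages a function over each neighbourhood. Let $\gamma_N$ be its spectral gap. The assumption on siblings in the next result holds for Wright--Fisher, asymmetric Wright--Fisher and single-parent reproduction inside the neighbourhoods. The final step of the proof follows Aldous and Brown \cite{AB}.

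\begin{corollary}\label{cor:gap}
Consider local Cannings models with no current. Suppose that, given $\A$, two distinct members of a neighbourhood $A$ are siblings with probability $c_A\geq1/\#A$. If $\gamma_N>0$ and $\gamma_N\E T\to\infty$, then \emph{(A$'$)} holds with $a_N=\E T$. Hence the genealogy converges to the $\Xi$-coalescent if and only if \emph{(B)} holds. In particular it converges to Kingman's coalescent if and only if $\E[T]\,\P(\eta_1>\eps)\to0$ for all $\eps>0$.
\end{corollary}

\begin{proof}
We work in $L^2(\pi\otimes\pi)$. Let $u$ vanish on the diagonal, and let $S_\A$ be the matrix $S$ given $\A$. In $\langle u,S_\A u\rangle$ and $\langle u,(\mathsf P_\A\otimes\mathsf P_\A)u\rangle$, two different neighbourhoods give the same non-negative contribution. A set $A\times A$ contributes $N^{-2}(\sum_{A\times A}u)^2$ times
\[
\frac{1-c_A}{\#A(\#A-1)}\qquad\text{and}\qquad\frac1{(\#A)^2},
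\]
respectively. Thus $0\leq\langle u,Su\rangle\leq\langle u,\E[\mathsf P_\A\otimes\mathsf P_\A]u\rangle$.

The operator $\mathsf P_\A\otimes\mathsf P_\A$ is bounded above by both $\mathsf P_\A\otimes I$ and $I\otimes\mathsf P_\A$. It preserves the functions centred in the first variable, as well as the centred functions of the second variable alone. Its expectation is therefore at most $1-\gamma_N$ on the orthogonal complement of the constants.

Let $\lambda$ be the top eigenvalue of $S$, with unit eigenvector $u$, and put $q=\langle u,1\rangle^2<1$. We obtain $\lambda\leq1-\gamma_N(1-q)$. The spectral theorem gives $q\lambda^g\leq\P(T>g)\leq\lambda^g$, so that $q\leq(1-\lambda)\E T\leq1$. Hence $1-q\leq1/(\gamma_N\E T)\to0$. Since $\E T\geq\gamma_N\E T\to\infty$, condition (A$'$) follows, and Theorem \ref{th:spatial} gives the rest.
\end{proof}

\section{Some counterexamples}\label{sec:counter}

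We finish by showing that the number of lineages in Theorem \ref{th:main} cannot be reduced in general. The first two examples use the standard linear constructions of limited independence (see e.g.\ \cite{CW}). They are genealogical counterparts of the failure of the central limit theorem for pairwise independent variables \cite{Janson}.

\begin{proposition}\label{prop:sharp}
Let $\Xi$ be one of the measures
\[
\delta_0,\qquad\delta_{(1/m,\dots,1/m)}\ \text{ with }m\geq3\text{ entries},\qquad\tfrac12\delta_{(1/4,1/4)}+\tfrac12\delta_{(1/2)},
\]
for which $k(\Xi)$ equals $4$, $m$ and $2$, respectively. There is a sequence of static models with uniform $\pi$ that satisfies \emph{(F)}, \emph{(M)} and \emph{(S$_{k(\Xi)-1}$)}, and whose one-dimensional distributions do not converge to those of the $\Xi$-coalescent.
\end{proposition}

\begin{proof}
\emph{Kingman's coalescent.} Identify the population with $\mathbb F_2^D$, let $a_N=N=2^D$, and let $f$ be a uniformly chosen affine map. Affinely independent points have i.i.d.\ uniform images, and any three distinct points are affinely independent. Samples of size at most three therefore evolve exactly as in the Wright--Fisher model. This gives (F) and (S$_3$).

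For a sample of size $n$, let $\tau$ be the first generation in which the ancestors indexed by some non-empty set of even size sum to zero. In each generation up to $\tau$, a given set does so with probability $1/N$, and two given sets do so with probability $1/N^2$. Thus $\P(\tau\leq hN)\lesssim O(h)$. With probability $h+O(h^2)+o(1)$, we have $\tau\leq hN$ and the only relation at time $\tau$ is the equality of a given pair. After $\tau$, each distinct pair merges with probability $1/N$ per generation, so later mergers contribute $O(h^2)+o(1)$. This proves (M).

Now take $n=4$. There are seven possible relations, namely six equalities and $x_1+x_2+x_3+x_4=0$. The last one is preserved by affine maps. Once it holds, the four points stay distinct exactly as long as $x_1,x_2,x_3$ do. Hence, for $t>0$,
\[
\P(\Pi_{0,t}=\ze_4)\longrightarrow e^{-7t}+\int_0^te^{-7u}e^{-3(t-u)}du=\frac{3e^{-7t}+e^{-3t}}4>e^{-6t}.
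\]

\emph{At least three simultaneous mergers.} Identify the population with $(\mathbb Z/m\mathbb Z)^D$, where $D\to\infty$, and let $a_N\to\infty$. In each generation an event occurs with probability $m/a_N$; otherwise $f$ is the identity. At an event, choose a uniform homomorphism $L$ to $\mathbb Z/m\mathbb Z$. Choose independently points $z_0,\dots,z_{m-1}$, uniform subject to having sum zero, and set $f(x)=z_{L(x)}$.

Any $m-1$ of the $z_j$ are i.i.d.\ uniform, so $\varrho_j\leq1$ for $j\leq m-1$. A fixed number of i.i.d.\ uniform points are, with probability tending to one, part of a basis, and then their values under $L$ are i.i.d.\ uniform. This gives (M) and, since $m-1\geq2$, also (F).

A sample of size $m$ passes the first event without a merger with probability $q=m!/m^m+o(1)$. From then on its ancestors sum to zero, so their values under $L$ are asymptotically uniform subject to having sum zero. At each later event the probability of no merger is thus $mq+o(1)$ if $m$ is odd, and $0$ if $m$ is even. In the $\Xi$-coalescent it is $m!/m^m$ at every event. So $\P(\Pi_{0,t}=\ze_m)$ has the wrong limit.

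\emph{Two simultaneous mergers.} Divide the population into $N/2$ households of two individuals, and let $a_N\to\infty$. In each generation an event of type I occurs with probability $4/a_N$, and an event of type II with probability $2/a_N$. At an event, each household is hit independently with probability $1/2$. At a type I event one household $H$ is chosen uniformly. The members of each hit household take the two members of $H$ as parents, in an independent uniform order. At a type II event all members of hit households take the same uniformly chosen parent. In all other cases $f(x)=x$.

In the limit, two lineages in different households merge at rate $4\cdot\frac18+2\cdot\frac14=1$, and two lineages in the same household merge at rate $2\cdot\frac12=1$. This gives (F). Condition (M) holds because a sample lies in distinct households with probability tending to one.

Three lineages undergo some merger at rate $3-2\ell$, where $\ell$ is the rate of a triple merger. If they are in different households, then $\ell=3/8$, as in the $\Xi$-coalescent. If two of them share a household, then $\ell=1/2$. Type I events lead from the first situation to the second at a positive rate without a merger. Hence $\lim_N\P(\Pi_{0,t}=\ze_3)>e^{-9t/4}=P_t(\ze_3,\ze_3)$ for $t>0$.
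\end{proof}

\begin{remark}
In the first example two given individuals are siblings with probability $c_N=1/N$, and three with probability $1/N^2=o(c_N)$. For Cannings models this implies convergence to Kingman's coalescent \cite{Mohle00}. That criterion therefore fails even when any three children choose their parents independently and uniformly.
\end{remark}

\end{document}
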